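\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Attractors for the strongly damped $p$-Laplacian wave equation]
{An elementary construction of the attractor for the strongly damped wave equation with $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Khanmamedov and \c{S}en that the one dimensional strongly damped wave equation with $p$-Laplacian has a strong global attractor in $W_0^{1,p}(0,1)\times L^2(0,1)$, bounded in $W^{1,\infty}(0,1)\times W^{1,\infty}(0,1)$. The proof rests on one scalar differential inequality and one Fourier series estimate. It does not need their restriction $p<4$ and works for every $p>2$.
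\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the long time behaviour of the equation
\begin{equation}\label{eq}
u_{tt}-u_{txx}-\frac{\partial}{\partial x}\left(|u_x|^{p-2}u_x\right)+f(u)=g ,
\end{equation}
which describes a viscoelastic bar with a power-law elastic stress. For $p=2$ its attractors are well understood, also in several dimensions; see \cite{CC,PZ1} and the references there. Non-degenerate nonlinear stresses were treated by Chen, Guo and Wang \cite{CGW} for strong solutions in one dimension. Kalantarov and Zelik \cite{KZ} treated them for energy solutions in three dimensions, with attraction in a topology weaker than that of the energy space. For the $p$-Laplacian in dimension $n\le p$, Stavrakakis and Stylianou \cite{SS} report a global attractor in the framework of generalized semiflows; we have not compared their hypotheses with those below.

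The closest work is that of Khanmamedov and \c{S}en \cite{KS}. For $2<p<4$ they proved that \eqref{eq} has a strong global attractor in $W_0^{1,p}\times L^2$, that it is the unstable manifold of the stationary points, and that it is bounded in $W^{1,\infty}\times W^{1,\infty}$. They left the case $p\ge4$ open. Their proof has three stages. A time-weighted estimate for differences of solutions gives weak local attractors. These are shown to be regular by means of analytic semigroup estimates for $u_t$ and $u_{tt}$ in fractional Sobolev spaces, an embedding lemma and a lemma on ordinary differential inequalities. Regularity then yields an energy equality, from which strong compactness is deduced. The restriction $p<4$ comes from the need to bound $u_{tt}$ in $H^{-\varepsilon}$ with $\frac{p-2}{p}<\varepsilon<\frac12$.

We replace the three stages by two direct estimates, valid for all weak solutions. Integrating \eqref{eq} between two points $y$ and $x$ gives a scalar differential equation for
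\[
z(t)=u_x(t,x)-u_x(t,y)-\int_y^x u_t(t,\xi)\,d\xi ,
\]
in which $u_{tt}$ no longer appears. It implies
\[
|u_x(t,x)-u_x(t,y)|\le C\left(t^{-\frac1{p-2}}+|x-y|^{\frac1{2(p-1)}}\right),
\]
and this one inequality gives both the $L^\infty$ bound and the asymptotic compactness of $u_x$. Once $u_x$ is bounded, a cosine expansion bounds $u_{tx}$. No fractional spaces, energy equality or weak attractors are needed.

The ingredients have a history. Subtracting a primitive of the velocity from the strain, in order to bound the strain pointwise, is the idea of Andrews \cite{A}. It was developed by Andrews and Ball \cite{AB} and by Pego \cite{P}. Ball and \c{S}eng\"ul \cite{BS} obtained instantaneous bounds on the strain from superlinear growth of the stress in the quasistatic case. That the total stress is smoother than its elastic and viscous parts is familiar from \cite{P} and from the effective viscous flux in compressible flow \cite{H}. The point made here is that, for the $p$-Laplacian, Andrews' device also gives an asymptotic modulus of continuity of the strain, and that the whole theorem then follows quickly.

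Section 2 contains the setting and the results. In Section 3 we prove the two estimates and obtain local attractors, and in Section 4 we assemble these into the global attractor. Well-posedness, which is stated without proof in \cite{KS}, is proved in the appendix, so that no result of \cite{KS} is used.

\section{Setting of the problem and main results}

Put $\sigma(r)=|r|^{p-2}r$. The problem under study is
\begin{equation}\label{prob}
\left\{
\begin{array}{ll}
u_{tt}-u_{txx}-\sigma(u_x)_x+f(u)=g(x) & \text{in }(0,\infty)\times(0,1),\\
u(\cdot,0)=u(\cdot,1)=0 & \text{in }(0,\infty),\\
u(0,\cdot)=u_0,\quad u_t(0,\cdot)=u_1 & \text{in }(0,1).
\end{array}\right.
\end{equation}
Throughout the paper we assume, as in \cite{KS}, that
\begin{equation}\label{hyp}
p>2,\qquad g\in L^2(0,1),\qquad f\in C^1(\mathbb R),\qquad
\liminf_{|s|\to\infty}\frac{f(s)}{\sigma(s)}>-\lambda^p ,
\end{equation}
where $\lambda=\inf\{\|\phi'\|_p/\|\phi\|_p:0\ne\phi\in W_0^{1,p}\}$. Function spaces are over $(0,1)$ unless stated otherwise, $\|\cdot\|_r$ is the norm of $L^r$, $\langle\phi,\psi\rangle=\int_0^1\phi\psi\,dx$ and $p'=p/(p-1)$. The phase space and the energy are
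\[
X=W_0^{1,p}\times L^2,\qquad
E(\phi,\psi)=\frac12\|\psi\|_2^2+\frac1p\|\phi'\|_p^p+\int_0^1\big(F(\phi)-g\phi\big)\,dx ,
\]
where $F(s)=\int_0^sf$. Since $W_0^{1,p}\subset C[0,1]$, the energy is continuous on $X$ and bounded on bounded sets. By \eqref{hyp} there are $\nu\in(0,1)$ and $c>0$ such that $sf(s)$ and $pF(s)$ are both at least $-(1-\nu)\lambda^p|s|^p-c$. Hence, for $\phi\in W_0^{1,p}$,
\begin{equation}\label{coer}
\|\phi'\|_p^p+\min\Big\{\langle f(\phi),\phi\rangle,\ p\int_0^1F(\phi)\,dx\Big\}\ge\nu\|\phi'\|_p^p-c .
\end{equation}
In particular, the sets $\{E\le\mathrm{const}\}$ are bounded in $X$.

\begin{definition}
A \emph{weak solution} of \eqref{prob} is a function $u$ such that, for every $T>0$,
\[
u\in L^\infty(0,T;W_0^{1,p}),\qquad u_t\in L^\infty(0,T;L^2)\cap L^2(0,T;H_0^1),
\]
which takes the initial data and satisfies, in the sense of distributions in $t$,
\begin{equation}\label{weak}
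\frac d{dt}\langle u_t,v\rangle+\langle u_{tx}+\sigma(u_x),v'\rangle+\langle f(u)-g,v\rangle=0,
\qquad\forall v\in W_0^{1,p}.
\end{equation}
\end{definition}

Such a function has $u_{tt}\in L^2(0,T;W^{-1,p'})$. Thus $t\mapsto(u(t),u_t(t))$ is weakly continuous in $X$, and the initial conditions make sense.

\begin{definition}
Let $\{S(t)\}_{t\ge0}$ be a semigroup on $X$ and let $B\subset X$ be bounded. A \emph{strong (weak) local attractor} for $B$ is a set $\mathcal A_B\subset X$ with the following properties:
\begin{itemize}
\item it is strongly (weakly) compact;
\item it is invariant, that is, $S(t)\mathcal A_B=\mathcal A_B$ for all $t\ge0$;
\item each of its strong (weak) neighborhoods contains $S(t)B$ for all large $t$.
\end{itemize}
A \emph{strong global attractor} is a set which is a strong local attractor for every bounded $B$.
\end{definition}

\begin{definition}
A \emph{complete trajectory} is a map $\gamma:\mathbb R\to X$ with $S(t)\gamma(s)=\gamma(s+t)$ for all $s\in\mathbb R$ and $t\ge0$. Let $\mathcal N$ be the set of stationary points of the semigroup. Its \emph{unstable manifold} $\mathcal M^u(\mathcal N)$ consists of the points $\gamma(0)$, where $\gamma$ is a complete trajectory with $\operatorname{dist}_X(\gamma(t),\mathcal N)\to0$ as $t\to-\infty$.
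\end{definition}

The semigroup is provided by the following result, proved in the appendix.

\begin{theorem}\label{wp}
For each $(u_0,u_1)\in X$, problem \eqref{prob} has exactly one weak solution, and
\begin{equation}\label{energy}
E(u(t),u_t(t))+\int_s^t\|u_{tx}\|_2^2\,d\tau\le E(u(s),u_t(s)),\qquad t\ge s\ge0 .
\end{equation}
The operators $S(t)(u_0,u_1)=(u(t),u_t(t))$ form a semigroup on $X$. For every bounded $B\subset X$ and every $t\ge0$,
\begin{equation}\label{lip}
\|S(t)\varphi-S(t)\tilde\varphi\|_{H_0^1\times H^{-1}}\le C(B,t)\,\|\varphi-\tilde\varphi\|_{H_0^1\times H^{-1}},
\qquad\varphi,\tilde\varphi\in B .
\end{equation}
\end{theorem}

We can now state the results.

\begin{theorem}\label{local}
Assume \eqref{hyp}. Every bounded set $B\subset X$ has a strong local attractor. In particular, this set is a weak local attractor for $B$ and attracts $B$ in the norm of $H_0^1\times L^2$.
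\end{theorem}

\begin{theorem}\label{global}
Assume \eqref{hyp}. The semigroup $\{S(t)\}_{t\ge0}$ has a strong global attractor $\mathcal A$ in $W_0^{1,p}\times L^2$. It equals $\mathcal M^u(\mathcal N)$ and is bounded in $W^{1,\infty}\times W^{1,\infty}$.
\end{theorem}

\begin{remark}
Theorem \ref{local} contains \cite[Theorem 2.2]{KS}. Theorem \ref{global} is \cite[Theorem 2.3]{KS} without the assumption $p<4$, so it also settles the one dimensional part of the question in \cite[Remark 2.1]{KS}. Our method says nothing about higher dimensions.
\end{remark}

\section{Strong local attractors}

We first write the equation in divergence form. For a weak solution $u$, set
\[
V(t,x)=\int_0^xu_t(t,\xi)\,d\xi,\qquad
G(t,x)=\sigma(u_x(t,x))-\int_0^x\big(f(u(t,\xi))-g(\xi)\big)\,d\xi .
\]
Then \eqref{weak} reads
\begin{equation}\label{div}
\frac d{dt}\langle u_t,v\rangle+\langle u_{tx}+G,v'\rangle=0,\qquad\forall v\in W_0^{1,p}.
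\end{equation}
Here $\langle u_t,v\rangle=-\langle V,v'\rangle$, and $v'$ is an arbitrary function in $L^p$ with zero mean. Integrating in time, we find that for each $t\ge0$
\begin{equation}\label{const}
(u_x-V)(t)-(u_x-V)(0)+\int_0^tG(s)\,ds\quad\text{is a.e.\ constant in }x .
\end{equation}

In the rest of this section $B\subset X$ is a nonempty bounded set, $u$ is a solution with $(u_0,u_1)\in B$, and the constants $C$, $M$ depend only on $B$, $p$, $f$, $g$. By \eqref{coer} and \eqref{energy},
\begin{equation}\label{bound}
\sup_{t\ge0}\big(\|u_x(t)\|_p+\|u_t(t)\|_2\big)+\int_0^\infty\|u_{tx}\|_2^2\,dt\le C .
\end{equation}
Consequently $u$, $f(u)$ and $f'(u)$ are uniformly bounded. We use the representative $u_x(t,x)=u_0'(x)+\int_0^tu_{tx}(s,x)\,ds$, which is locally absolutely continuous in $t$ for all $x$ in a set $\Omega\subset(0,1)$ of full measure.

\begin{lemma}\label{twopoint}
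Let $\alpha=\frac1{2(p-1)}$. For all $t>0$ and almost all $x,y\in(0,1)$,
\begin{equation}\label{key}
|u_x(t,x)-u_x(t,y)|\le C\left(t^{-\frac1{p-2}}+|x-y|^\alpha\right).
\end{equation}
\end{lemma}

\begin{proof}
Remove from $\Omega$ the exceptional null sets in \eqref{const} for all rational $t$. Fix $x,y\in\Omega$ and put
\[
a(t)=u_x(t,x),\qquad b(t)=u_x(t,y),\qquad z(t)=a(t)-b(t)-\int_y^xu_t(t,\xi)\,d\xi .
\]
By \eqref{const}, $z(t)-z(0)=-\int_0^t\big(G(s,x)-G(s,y)\big)\,ds$ for rational $t$. Both $z$ and the integrand are continuous in time. Hence $z\in C^1[0,\infty)$ and
\[
z'+\sigma(a)-\sigma(b)=\int_y^x\big(f(u)-g\big)\,d\xi .
\]
By \eqref{bound} and the Cauchy--Schwarz inequality, there is $M$ such that, with $\varepsilon=M|x-y|^{1/2}$,
\[
|z-(a-b)|\le\varepsilon,\qquad z'+\sigma(a)-\sigma(b)\le\varepsilon .
\]

Recall that $\sigma(a)-\sigma(b)\ge\kappa(a-b)^{p-1}$ for $a\ge b$, where $\kappa=2^{2-p}$. Define $\rho\ge0$ by $\kappa\rho^{p-1}=\varepsilon$, and let $\zeta=z-\varepsilon-\rho$. Whenever $\zeta>0$, we have $a-b\ge\zeta+\rho$, and so
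\[
\zeta'\le\varepsilon-\kappa(\zeta+\rho)^{p-1}\le-\kappa\zeta^{p-1}.
\]
Thus $\zeta$ decreases wherever it is positive. If $\zeta(t)>0$, it follows that $\zeta>0$ and $(\zeta^{2-p})'\ge\kappa(p-2)$ on all of $[0,t]$. In every case, then, $\zeta(t)\le(\kappa(p-2)t)^{-1/(p-2)}$, and
\[
a(t)-b(t)\le\big(\kappa(p-2)t\big)^{-\frac1{p-2}}+2\varepsilon+\rho .
\]
Since $2\varepsilon+\rho\le C|x-y|^\alpha$, exchanging $x$ and $y$ gives \eqref{key}.
\end{proof}

\begin{lemma}\label{smooth}
The set $\bigcup_{t\ge2}S(t)B$ is bounded in $W^{1,\infty}\times W^{1,\infty}$.
\end{lemma}

\begin{proof}
Since $u_x(t)$ has zero mean, integrating \eqref{key} in $y$ gives $\|u_x(t)\|_\infty\le C$ for $t\ge1$. For these $t$ we therefore have $\|G(t)\|_\infty\le C$. Moreover, $G_t=\sigma'(u_x)u_{tx}-\int_0^xf'(u)u_t\,d\xi$, so \eqref{bound} gives
\begin{equation}\label{Gt}
\int_{t-1}^t\|G_t\|_2^2\,ds\le C,\qquad t\ge2 .
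\end{equation}

For $k\ge1$ let $s_k=\sqrt2\sin k\pi x$, $e_k=\sqrt2\cos k\pi x$ and $\mu_k=k^2\pi^2$, and put
\[
b_k=k\pi\langle u_t,s_k\rangle,\qquad G_k=\langle G,e_k\rangle,\qquad\theta_k=b_k+G_k .
\]
These functions are continuous in time, and $b_k=\langle u_{tx},e_k\rangle$ at almost all times. Taking $v=s_k$ in \eqref{div} gives $b_k'+\mu_k\theta_k=0$, that is,
\[
\theta_k'+\mu_k\theta_k=G_k' .
\]
Fix $t\ge2$ and solve this equation on $[t-1,t]$. As $|\theta_k(t-1)|\le Ck$, we obtain
\[
|\theta_k(t)|\le Cke^{-\mu_k}+(2\mu_k)^{-1/2}\|G_k'\|_{L^2(t-1,t)} .
\]
Because $\sum\mu_k^{-1}<\infty$, the Cauchy--Schwarz and Bessel inequalities and \eqref{Gt} yield $\sum_k|\theta_k(t)|\le C$. Hence the function
\[
h=\sum_{k\ge1}\theta_k(t)e_k-G(t)+\int_0^1G(t,x)\,dx
\]
satisfies $\|h\|_\infty\le C$. It has zero mean and cosine coefficients $b_k(t)$, so $\int_0^xh$ has the same sine coefficients as $u_t(t)$. Therefore $u_t(t,x)=\int_0^xh$, and $\|u_{tx}(t)\|_\infty\le C$.
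\end{proof}

\begin{lemma}\label{compact}
If $\varphi_n\in B$ and $t_n\to\infty$, then a subsequence of $S(t_n)\varphi_n$ converges in $X$.
\end{lemma}

\begin{proof}
Write $S(t_n)\varphi_n=(\phi_n,\psi_n)$, where we may assume $t_n\ge2$. By Lemma \ref{smooth} and the Arzel\`a--Ascoli theorem, $\psi_n$ converges uniformly along a subsequence. Divide $(0,1)$ into $m$ equal intervals, and let $\Pi_m$ replace a function by its average on each of them. By \eqref{key},
\[
\|\phi_n'-\Pi_m\phi_n'\|_\infty\le C\left(t_n^{-\frac1{p-2}}+m^{-\alpha}\right).
\]
For fixed $m$, the sequence $\Pi_m\phi_n'$ is bounded in a finite dimensional space, so along a diagonal subsequence it converges for every $m$. Along this subsequence, $\limsup_{n,l\to\infty}\|\phi_n'-\phi_l'\|_\infty\le2Cm^{-\alpha}$ for all $m$. Thus $\phi_n'$ converges in $L^\infty$, and hence in $L^p$.
\end{proof}

What remains is the standard theory of $\omega$-limit sets and gradient systems; compare \cite[Chapter 7]{CL} and \cite{PZ2}. We give the details because only the weak form \eqref{lip} of continuous dependence is at our disposal. Let $\omega(B)$ be the set of all limits in $X$ of sequences $S(t_n)\varphi_n$ with $\varphi_n\in B$ and $t_n\to\infty$.

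\begin{lemma}\label{omega}
The set $\omega(B)$ is a strong local attractor for $B$.
\end{lemma}

\begin{proof}
If $S(t_n)\varphi_n$, with $t_n\to\infty$, stayed outside an open neighborhood of $\omega(B)$, Lemma \ref{compact} would give a point of $\omega(B)$ outside that neighborhood. So $\omega(B)$ attracts $B$. Given $\chi_n\in\omega(B)$, choose $t_n\ge n$ and $\varphi_n\in B$ with $\|S(t_n)\varphi_n-\chi_n\|_X\le1/n$. By Lemma \ref{compact}, a subsequence of $\chi_n$ converges to a point of $\omega(B)$. So $\omega(B)$ is compact.

Finally, let $\chi=\lim S(t_n)\varphi_n\in\omega(B)$ and $t\ge0$. Along a subsequence, $S(t_n\pm t)\varphi_n\to\chi_\pm\in\omega(B)$ in $X$. By \eqref{lip}, $S(t)\chi=\chi_+$ and $S(t)\chi_-=\chi$. So $\omega(B)$ is invariant.
\end{proof}

The weak topology of $X$ and the topology of $H_0^1\times L^2$ are both coarser than the strong topology of $X$. Theorem \ref{local} therefore follows from Lemma \ref{omega}.

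\section{Regular global attractor}

The stationary points are the pairs $(\phi,0)\in X$ with $-\sigma(\phi')'+f(\phi)=g$. Testing this equation with $\phi$ and using \eqref{coer}, we see that $\mathcal N$ is bounded in $X$. Thus $E_*=\sup_{\mathcal N}E<\infty$.

\begin{lemma}\label{back}
If $\gamma$ is a bounded complete trajectory, then $\operatorname{dist}_X(\gamma(t),\mathcal N)\to0$ as $t\to-\infty$, and $E(\gamma(0))\le E_*$.
\end{lemma}

\begin{proof}
Write $\gamma=(u,u_t)$ and take any sequence $t_n\to-\infty$. Since $\gamma(t_n)=S(n)\gamma(t_n-n)$, Lemma \ref{compact} with $B=\gamma(\mathbb R)$ gives a subsequence along which $\gamma(t_n)\to\chi$ in $X$. By \eqref{bound}, $\int_{\mathbb R}\|u_{tx}\|_2^2\,ds<\infty$. Hence, for every $t\ge0$,
\[
\|u_x(t_n+t)-u_x(t_n)\|_2^2\le t\int_{t_n}^{t_n+t}\|u_{tx}\|_2^2\,ds\to0 .
\]
Together with \eqref{lip}, this shows that the first component of $S(t)\chi$ does not depend on $t$. So $\chi\in\mathcal N$, which proves the first claim. By \eqref{energy}, $E(\gamma(0))\le\lim E(\gamma(t_n))=E(\chi)\le E_*$.
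\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Let $\mathcal A$ be the set of the points $\gamma(0)$, where $\gamma$ runs over all bounded complete trajectories. It is invariant, since time shifts of such trajectories are again such trajectories. It is bounded, by Lemma \ref{back} and \eqref{coer}.

Let $B$ be bounded. Since $\omega(B)$ is invariant, we can take successive preimages under $S(1)$ and place each point of $\omega(B)$ on a complete trajectory inside $\omega(B)$. Hence $\omega(B)\subset\mathcal A$, and $\mathcal A$ attracts $B$. In particular $\omega(\mathcal A)\subset\mathcal A$, while $\mathcal A\subset\omega(\mathcal A)$ by invariance. So $\mathcal A=\omega(\mathcal A)$ is compact, and it is a strong global attractor.

Lemma \ref{back} gives $\mathcal A\subset\mathcal M^u(\mathcal N)$. Conversely, a complete trajectory that approaches $\mathcal N$ as $t\to-\infty$ is bounded on some half-line $(-\infty,-T]$, and then on $\mathbb R$ by \eqref{bound}. Hence $\mathcal A=\mathcal M^u(\mathcal N)$. Finally, $\mathcal A=S(2)\mathcal A$ is bounded in $W^{1,\infty}\times W^{1,\infty}$ by Lemma \ref{smooth}.
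\end{proof}

\begin{remark}
Complete trajectories in $\mathcal A$ are weakly continuous and lie in a compact set, so they are continuous in $X$. Requiring continuity in the definition of $\mathcal M^u(\mathcal N)$ therefore changes nothing. Also, since $\mathcal A=S(t)\mathcal A$, we may let $t\to\infty$ in \eqref{key}. This shows that the first components of the points of $\mathcal A$ are bounded in $C^{1,\alpha}[0,1]$.
\end{remark}

\appendix
\section{Well-posedness}

We prove Theorem \ref{wp}. The uniqueness argument is that of Kalantarov and Zelik \cite{KZ}, written in the variables of Pego \cite{P}. The existence argument is the usual combination of Galerkin approximation and monotonicity; compare \cite{KR}. From the main text we use only \eqref{coer} and the identity \eqref{const}, which holds for every weak solution.

\begin{proof}[Uniqueness and continuous dependence]
Let $u$ and $\tilde u$ be weak solutions. Constants may now depend on the norms of $(u,u_t)$ and $(\tilde u,\tilde u_t)$ in $L^\infty(0,T;X)$. Let $P$ be the primitive in $x$ of $u_t-\tilde u_t$ with zero mean, and put
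\[
w=u_x-\tilde u_x,\qquad q=w-P,\qquad D=G-\tilde G .
\]
Since $q$ has zero mean and $w_t=P_{xx}$, it follows from \eqref{const} that
\[
q_t=-D+\int_0^1D\,dx,\qquad P_t=P_{xx}-q_t .
\]
Both $q$ and $P$ lie in $L^\infty(0,T;L^p)$ and have time derivatives in $L^2(0,T;L^{p'})$, so we may test these equations with $q$ and $P$. As $P_x$ vanishes at both ends,
\[
\frac12\frac d{dt}\big(\|q\|_2^2+\|P\|_2^2\big)+\|P_x\|_2^2=\langle D,2P-w\rangle .
\]
Write $D=mw-\int_0^x(f(u)-f(\tilde u))\,d\xi$, where $0\le m\le(p-1)(|u_x|+|\tilde u_x|)^{p-2}$. Then $\|m\|_1\le C$, and the integral term is at most $C\|w\|_2$ in absolute value. Using $w(2P-w)\le P^2$ and $\|P\|_\infty^2\le2\|P\|_2\|P_x\|_2$, we get
\[
\langle D,2P-w\rangle\le C\|P\|_\infty^2+C\|w\|_2\|2P-w\|_2\le\|P_x\|_2^2+C\big(\|q\|_2^2+\|P\|_2^2\big).
\]
Now $\|P\|_2$ is equivalent to $\|u_t-\tilde u_t\|_{H^{-1}}$, and $w=q+P$. Gronwall's lemma therefore gives uniqueness. It also gives \eqref{lip}, once \eqref{energy} is known.
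\end{proof}

\begin{proof}[Existence and the energy inequality]
Let $u^n$ be the Galerkin solutions in the span of $s_1,\dots,s_n$, where $s_k=\sqrt2\sin k\pi x$, with initial data converging to $(u_0,u_1)$ in $X$. They satisfy \eqref{energy} with equality, so by \eqref{coer} they are global and obey \eqref{bound} uniformly in $n$. By the equation, $\langle u^n_t,s_k\rangle$ is bounded in $H^1(0,T)$ for each $k$. Along a subsequence we therefore have:
\begin{itemize}
\item $u^n\to u$ uniformly on $Q=[0,T]\times[0,1]$;
\item $(u^n(t),u^n_t(t))\to(u(t),u_t(t))$ weakly in $X$ for each $t$;
\item $u^n_t\to u_t$ weakly in $L^2(0,T;H_0^1)$, and strongly in $L^2(Q)$, because each sine coefficient converges uniformly and the tails are uniformly small in $L^2(Q)$;
\item $\sigma(u^n_x)\to\Sigma$ weakly star in $L^\infty(0,T;L^{p'})$.
\end{itemize}
The limit satisfies \eqref{weak} with $\Sigma$ in place of $\sigma(u_x)$. Testing the Galerkin equation with $u^n$ gives
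\[
\int_Q\sigma(u^n_x)u^n_x=\int_Q\Big(|u^n_t|^2-(f(u^n)-g)u^n\Big)
-\Big[\langle u^n_t,u^n\rangle+\tfrac12\|u^n_x\|_2^2\Big]_0^T .
\]
Testing the limit equation with $u$ gives the same formula for $\int_Q\Sigma u_x$, with $u$ in place of $u^n$. By weak lower semicontinuity of $\|u^n_x(T)\|_2$, we obtain $\limsup\int_Q\sigma(u^n_x)u^n_x\le\int_Q\Sigma u_x$. Monotonicity of $\sigma$ then yields $\int_Q(\Sigma-\sigma(h))(u_x-h)\ge0$ for all $h\in L^p(Q)$. Taking $h=u_x\pm\delta\eta$ with $\eta\in L^p(Q)$, dividing by $\delta$ and letting $\delta\downarrow0$, we conclude that $\Sigma=\sigma(u_x)$.

Thus $u$ is a weak solution on $[0,T]$, and weak lower semicontinuity gives \eqref{energy} for $s=0$. By uniqueness, $u$ extends to all $t\ge0$ and coincides, after any time $s$, with the solution constructed from the data $(u(s),u_t(s))$. This gives the semigroup property and \eqref{energy} for every $s\ge0$.
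\end{proof}

\end{document}
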